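\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cone}{\mathsf{Cone}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\pretr}{\mathsf{pretr}}
\DeclareMathOperator{\Tria}{\mathsf{Tria}}
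\newcommand{\id}{\mathsf{id}}
\newcommand{\Hqe}{\mathsf{Hqe}}
\newcommand{\Db}{\mathcal{D}^{\rm b}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\dC}{\mathscr{C}}
\newcommand{\dD}{\mathscr{D}}
\newcommand{\dG}{\mathscr{G}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ovl}{\overline}
\newcommand{\sse}{\subseteq}
\newcommand{\xto}{\xrightarrow}
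\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Ideal quotients of abelian categories]{Algebraic extriangulated categories are ideal quotients of abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ideal quotient of an abelian category by an additive subcategory carries a canonical extriangulated structure. This structure is algebraic, that is, it is enhanced by an exact dg category in the sense of Xiaofa Chen. We prove the converse over a field: every weakly idempotent complete algebraic extriangulated category is such an ideal quotient. Hence all these categories are obtained from abelian ones by a substructure followed by an extriangulated subquotient in the sense of Mochizuki-Ogawa. In particular, every weakly idempotent complete additive category over a field is an ideal quotient of an abelian category. The proof attaches the same cell to a relative and to the absolute derived category of an abelian category, and compares three $t$-structures on the resulting categories. We also show that the theorem fails over the integers, that the subcategory cannot always be chosen extension-closed, and that the dg enhancement cannot be prescribed.
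\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Dividing an abelian category by the morphisms which factor through a given class of objects is one of the oldest constructions in homological algebra. Stable module categories and homotopy categories of complexes arise in this way, and under suitable hypotheses the result is triangulated \cite{Hap88}. In general the quotient is neither abelian nor triangulated, but it retains a supply of exact sequences, which is described by relative homological algebra \cite{AS93,DRSS99}. Nakaoka-Palu's extriangulated categories \cite{NP19} give a precise meaning to this. Let $\CA$ be an abelian category and $\CN\sse\CA$ any additive subcategory. The short exact sequences which remain exact under $\Hom(N,-)$ and $\Hom(-,N)$ for all $N\in\CN$ form an exact structure on $\CA$, and it descends to an extriangulated structure on the ideal quotient $\CA/[\CN]$. We call it the \emph{canonical} structure.

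The dg enhancements of Bondal-Kapranov \cite{BK90} were extended to extriangulated categories by Chen \cite{Che24a,Che24b}. An extriangulated category is called \emph{algebraic} if it is the homotopy category of an exact dg category. Mochizuki-Ogawa \cite{MO25} associated a \emph{subquotient} to each extension-closed, summand-closed subcategory of a weakly idempotent complete (WIC) extriangulated category, by passing first to a substructure and then to a quotient in the sense of \cite{NOS22}. They proved that subquotients of algebraic categories are algebraic and are enhanced by Drinfeld dg quotients. The corresponding quotients of exact $\infty$-categories are studied by Harpaz-Marlowe \cite{HM26}. These results produce new algebraic categories from old ones, and they suggest the converse question: ``Which extriangulated categories can be reached from an abelian category by substructures and quotients?''

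The closest earlier result is due to Chen \cite[Prop.-Def.~3.14]{Che24b}: every algebraic extriangulated category is the ideal quotient of a Quillen exact category by a class of projective-injective objects. This says nothing about categories which are already exact, and an exact category need not have kernels or cokernels. One might expect quotients of abelian categories to be much more special. For instance, $\CA/[\CN]$ has weak kernels as soon as $\CN$ is contravariantly finite, whereas any additive category is algebraic with respect to its split structure. Our main result shows that over a field there is no restriction other than the obvious ones.

\begin{mainthm}[Theorem~\ref{thm:main}]\label{mainthm:A}
For an essentially small extriangulated category $(\CB,\BE,\fs)$ over a field $k$, the following are equivalent.
\begin{enumerate}
\item $\CB$ is algebraic and {\rm WIC}.
\item $\CB$ is exact equivalent to $\CA/[\CN]$ with its canonical structure, for a $k$-linear abelian category $\CA$ and an additive subcategory $\CN\sse\CA$.
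\end{enumerate}
Moreover, one can arrange that a short exact sequence in $\CA$ is $\Hom(\CN,-)$-exact if and only if it is $\Hom(-,\CN)$-exact.
\end{mainthm}

Thus the pair $(\CA,\CN)$ alone encodes both the category $\CB$ and its conflations. As far as we know, this is new even for the split structure, where it says that every WIC additive category over a field is an ideal quotient of an abelian category. It also gives a converse to the stability theorem of \cite{MO25}.

\begin{mainthm}[Corollary~\ref{cor:subquotient}]\label{mainthm:B}
An essentially small {\rm WIC} extriangulated category over a field is algebraic if and only if it is an extriangulated subquotient of an extriangulated substructure of an abelian category.
\end{mainthm}

Three natural strengthenings of these statements are false, already for split exact categories.

\begin{mainthm}[Propositions~\ref{prop:Z}, \ref{prop:ext} and \ref{prop:dg}]\label{mainthm:C}
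Let $k$ be a field.
\begin{enumerate}
\item The category $\proj\BZ[\ve]/(\ve^2)$ is not an ideal quotient of an abelian category.
\item There is a commutative local $k$-algebra $R$ such that $\proj R$ is neither the ideal quotient nor the subquotient of an abelian category by an extension-closed subcategory.
\item The category $\proj k[\ve]/(\ve^2)$, viewed as a dg category concentrated in degree $0$, is not the dg quotient of an abelian category by an additive subcategory.
\end{enumerate}
\end{mainthm}

We outline the proof of Theorem~\ref{mainthm:A}. By Chen's theorem, we may assume that $\CB$ is an exact category. We start from a semisimple category mapping onto the objects of $\CB$, and enlarge it step by step by adjoining morphisms, extensions and factorizations. Each step is a cell attachment on the derived category, and it preserves the existence of a bounded $t$-structure. This keeps us among abelian categories, but it creates many new kernels and cokernels. The main difficulty is to send these to $\CB$, which may have none. We therefore attach the same cell to the relative derived category. The result carries two $t$-structures at distance at most two, and the intersection $\CQ$ of their hearts maps to $\CB$. The key point (Theorem~\ref{thm:retraction}) is that the new abelian category retracts onto $\CQ$, by a right adjoint followed by a left adjoint.

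Several ingredients have precedents. The description of a free extension as a quotient of a glued category goes back to Waldhausen \cite{Wal78} and is developed by Land-Tamme \cite{LT23}. Burklund-Levy \cite{BL23} construct bounded $t$-structures on coconnective extensions, and Bergman's work on coproducts \cite{Ber74} is the ring-theoretic prototype. The left and right $t$-structures of an exact category with kernels and cokernels come from \cite{Sch99,Fio21,HKRW23}. We prove the versions that we need.

This article is organized as follows. In \S\ref{sec:pre} we collect facts on exact structures, derived categories and dg quotients. In \S\ref{sec:cell} we introduce two kinds of cells and show that they preserve bounded $t$-structures. The retraction is constructed in \S\ref{sec:retraction}. Theorems~\ref{mainthm:A} and \ref{mainthm:B} are proved in \S\ref{sec:main}, and Theorem~\ref{mainthm:C} in \S\ref{sec:limits}.

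\medskip
\noindent{\bf Notation and convention.}
Except in \S\ref{subsec:Z}, $k$ is a field and all categories, functors and enhancements are $k$-linear. The categories that we realize or construct are essentially small. Subcategories are full and closed under isomorphisms. An additive category is \emph{WIC} if every section has a cokernel. We identify an exact structure on an abelian category $\CA$ with the corresponding subfunctor $\BF\sse\Ext^1_\CA$.

In a triangulated category, $\CU*\CV$ is the class of objects $W$ admitting a triangle $U\to W\to V\to U[1]$ with $U\in\CU$ and $V\in\CV$. We write $\langle\CU\rangle$ for the extension closure of $\CU\cup\{0\}$, and $\CU[\geq 0]$ for the union of the $\CU[i]$ with $i\geq0$; similarly for $\CU[\leq0]$. A dg category is denoted by a script letter $\dC$, its Hom complexes by $\dC(U,W)$, and its homotopy category by the matching letter $\CC$. A complex is \emph{coconnective} if its cohomology vanishes in negative degrees.

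\section{Elements of exact and dg categories}\label{sec:pre}

This section contains the background. We recall ideal quotients in \S\ref{subsec:relative}, derived categories of exact categories in \S\ref{subsec:derived}, and quotients of triangulated and dg categories in \S\ref{subsec:quotient}.

\subsection{Relative theory and ideal quotients}\label{subsec:relative}

The following is a standard source of exact substructures, cf.\ \cite{DRSS99}.

\begin{lemma}\label{lem:relative}
Let $\Theta$ be an additive functor from an exact category to an abelian category which sends every conflation to a left exact sequence. Then the conflations sent to short exact sequences form an exact structure. The same holds with `right exact' in place of `left exact'.
\end{lemma}
\begin{proof}
By duality we treat the first case. We check the axioms of \cite[App.~A]{Kel90}. The new deflations are the deflations $p$ for which $\Theta p$ is epic. They include $\id_0$ and are closed under composition. The pullback of a deflation is the kernel of a deflation, so it is preserved by $\Theta$. Hence new deflations are stable under pullback. Finally, if a conflation is pushed out, then its deflation factors through the deflation of the pushout. Hence new inflations are stable under pushout.
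\end{proof}

Let $\CN$ be an additive subcategory of an abelian category $\CA$. By Lemma~\ref{lem:relative}, the $\Hom(\CN,-)$-exact sequences form an exact structure $\BF_\CN$, the $\Hom(-,\CN)$-exact sequences form an exact structure $\BF^\CN$, and $\BF_\CN\cap\BF^\CN$ is an exact structure. The objects of $\CN$ are projective-injective for the last one.

Whenever $\CP$ is an additive subcategory of projective-injective objects in an exact category $\CE$, the ideal quotient $\CE/[\CP]$ is extriangulated. It has the same extension groups as $\CE$, realized by the images of the conflations \cite[Prop.~3.30]{NP19}. The \emph{canonical structure} on $\CA/[\CN]$ is the one obtained in this way from $\BF_\CN\cap\BF^\CN$. We will also use that an exact functor is an exact equivalence if it is an equivalence and is bijective on extension groups \cite[Prop.~2.13]{NOS22}.

\begin{proposition}\label{prop:Chen}\cite[Prop.-Def.~3.14]{Che24b}
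For an extriangulated category $\CB$, the following are equivalent, up to exact equivalence.
\begin{enumerate}
\item $\CB$ is algebraic.
\item $\CB$ is an extension-closed subcategory of an algebraic triangulated category.
\item $\CB=\CE/[\CP]$ for an exact category $\CE$ and a class $\CP$ of projective-injective objects.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:WIC}
An extriangulated category is algebraic and {\rm WIC} if and only if it is of the form $\CE/[\CP]$ as above with $\CE$ {\rm WIC}.
\end{corollary}
\begin{proof}
Suppose that $\CE$ is WIC and that $f\colon X\to Y$ becomes a section in $\CE/[\CP]$. Then $(f,a)\colon X\to Y\oplus P$ is a section in $\CE$ for some $a\colon X\to P$ with $P\in\CP$. Its complement gives a cokernel of $f$ in $\CE/[\CP]$.

Conversely, let $\CB$ be WIC and extension-closed in the stable category of a Frobenius category. We may assume that the Frobenius category is idempotent complete, since completion induces a fully faithful triangle functor on stable categories. Let $\CE$ be the preimage of $\CB$ and $\CP$ the subcategory of projective objects, so that $\CB=\CE/[\CP]$. A section in $\CE$ has a complement in the Frobenius category. This complement is stably isomorphic to the cokernel taken in $\CB$, so it lies in $\CE$.
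\end{proof}

\subsection{Derived categories of exact categories}\label{subsec:derived}

Let $\CE$ be a WIC exact category. We use the following facts, see \cite{Nee90,Buh10}. A bounded complex vanishes in $\Db(\CE)$ if and only if it is acyclic. The category $\CE$ is a full extension-closed subcategory of $\Db(\CE)$. For $X,Y\in\CE$, the group $\Hom(X,Y[i])$ vanishes for $i<0$ and equals $\Ext^1_\CE(X,Y)$ for $i=1$. A sequence in $\CE$ extends to a triangle if and only if it is a conflation.

Let $\CD^{\leq0}(\CE)$ and $\CD^{\geq0}(\CE)$ consist of the objects isomorphic to complexes concentrated in degrees $\leq0$ and $\geq0$, respectively. The next lemma is a special case of the heart structure in \cite[Prop.~5.4]{SW25}.

\begin{lemma}\label{lem:heart}
The following hold.
\begin{enumerate}
\item If $U$ is concentrated in degrees $\leq0$, then any morphism $U\to Y$ in $\Db(\CE)$ is a fraction $U\leftarrow U'\to Y$ with $U'$ concentrated in degrees $\leq0$.
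\item $\CD^{\leq0}(\CE)=\langle\CE[\geq0]\rangle$ and $\CD^{\geq0}(\CE)=\langle\CE[\leq0]\rangle$, and their intersection is $\CE$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $U'\to U$ has an acyclic cone, then $U'$ is acyclic in positive degrees. That is, for $i\geq0$ the differential $d^i$ has a kernel and $U'^i\to\Ker d^{i+1}$ is a deflation. So we may replace $U'$ by $(\cdots\to U'^{-1}\to\Ker d^0)$.

(2) By (1), $\CD^{\leq0}(\CE)$ is closed under extensions. The brutal filtration gives the first equality, and the second is dual. By (1) again, an object in the intersection gives a chain map $U'\to Y$ with acyclic cone, where $U'$ lies in degrees $\leq0$ and $Y$ in degrees $\geq0$. Then $U'^0\to Y^0$ factors as a deflation onto some $Z\in\CE$ followed by an inflation, and $U'\to Z$ is a quasi-isomorphism.
\end{proof}

\begin{proposition}\label{prop:two}
Let $\BF$ be an exact structure on an abelian category $\CA$. Then $\CC=\Db(\CA,\BF)$ has two bounded $t$-structures, whose hearts $\CH_1$ and $\CH_2$ both contain $\CA$, such that
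\[
\CC_1^{\leq0}=\langle\CA[\geq0]\rangle,\qquad \CC_2^{\geq0}=\langle\CA[\leq0]\rangle,\qquad \CH_1\sse\CC_2^{\geq-2}.
\]
\end{proposition}
\begin{proof}
Put $\CU=\CD^{\leq0}(\CA,\BF)$. Let $\CV$ consist of the objects isomorphic to a complex $Y$ such that $\Hom_\CA(Z,Y)$ has no cohomology in degrees $\leq0$, for all $Z\in\CA$. Any chain map from a bounded complex in degrees $\leq0$ to such a $Y$ is null-homotopic. So $\Hom(\CU,\CV)=0$ by Lemma~\ref{lem:heart}(1). Every complex $X$ fits into a triangle
\[
(\cdots\to X^{-1}\to\Ker d^0)\longrightarrow X\longrightarrow(\Ker d^0\to X^0\to X^1\to\cdots),
\]
where $\Ker d^0$ sits in degree $0$ on the left and in degree $-1$ on the right. The outer terms lie in $\CU$ and $\CV$. Hence $(\CC_1^{\leq0},\CC_1^{\geq1})=(\CU,\CV)$ is a bounded $t$-structure with $\CA\sse\CH_1$. The triangle also shows that each object of $\CV$ is represented in degrees $\geq-1$. The second $t$-structure is defined dually, and $\CH_1\sse\CV[1]\sse\CC_2^{\geq-2}$.
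\end{proof}

\subsection{Quotients of triangulated and dg categories}\label{subsec:quotient}

\begin{lemma}\label{lem:Serre}
Let $\CG$ have a bounded $t$-structure, and let $\CS$ be a Serre subcategory of its heart. Let $\CK$ be the thick subcategory of objects whose cohomologies lie in $\CS$. Then the essential images of $\CG^{\leq0}$ and $\CG^{\geq0}$ form a bounded $t$-structure on $\CG/\CK$.
\end{lemma}
\begin{proof}
Only the orthogonality needs a proof. Consider a fraction $U\leftarrow U'\to W$ with $U\in\CG^{\leq0}$ and $W\in\CG^{\geq1}$. The positive cohomologies of $U'$ lie in $\CS$, so $\tau^{\leq0}U'\to U'$ is invertible in $\CG/\CK$. Its composite with $U'\to W$ is zero.
\end{proof}

Let $\dG$ be a pretriangulated dg category and $S$ an object which is nonzero in $\CG$. The Drinfeld quotient $\dG/S$ is obtained by freely adjoining a contraction of $S$. It is pretriangulated, with homotopy category $\CG/\Tria S$, and it is universal in the homotopy category $\Hqe$ of dg categories for annihilating $S$ \cite{Dri04,Tab10}. By construction, $(\dG/S)(U,W)$ is the cone of the composition map from the bar construction for $\dG(S,W)\otimes^{\mathbf L}_{\dG(S,S)}\dG(U,S)$ to $\dG(U,W)$. We pass to the normalized bar construction and put $\Gamma=\dG(S,S)/k\,\id_S$. Then $(\dG/S)(U,W)$ is quasi-isomorphic to a complex with an exhaustive increasing filtration whose subquotients are
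\begin{equation}\label{eq:bar}
\dG(U,W)\qquad\text{and}\qquad \dG(S,W)[1]\otimes(\Gamma[1])^{\otimes m}\otimes\dG(U,S)\quad(m\geq0).
\end{equation}
This description is natural for dg functors which keep $S$ nonzero.

A dg category is \emph{semi-free} if it is obtained from the empty one by successively adjoining objects and free generators with prescribed differentials. Such a category is cofibrant, and every dg category has a semi-free resolution \cite{Dri04,Tab05}. Let $I$ be the free dg category on one closed arrow of degree $0$ between two objects. For a dg functor $I\to\dD$, the homotopy pushout of $\dD\leftarrow I\to k$ is universal in $\Hqe$ for making this arrow invertible in the homotopy category \cite[Cor.~8.7 and its proof]{Toe07}.

\section{Attaching cells to a $t$-structure}\label{sec:cell}

We show that certain free extensions of a dg category inherit a bounded $t$-structure. In \S\ref{subsec:onepoint} we adjoin an exceptional object. The two cells of \S\ref{subsec:cells} are both reduced to that case. Throughout the section, $\dC$ is a pretriangulated dg category.

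\subsection{One-point extensions}\label{subsec:onepoint}

\begin{definition}\label{def:onepoint}
A \emph{one-point extension} of $\dC$ at $M\in\dC$ consists of a pretriangulated dg category $\dG$, a quasi-fully faithful dg functor $\dC\to\dG$, and a morphism $u\colon E\to M$ in $\CG$, subject to the following conditions.
\begin{enumerate}
\item $\CC$ and $E$ generate $\CG$ as a triangulated category.
\item $\dG(E,E)\simeq k$, and $\dG(Z,E)\simeq0$ for all $Z\in\dC$.
\item $u^*\colon\dG(M,Z)\to\dG(E,Z)$ is a quasi-isomorphism for all $Z\in\dC$.
\end{enumerate}
\end{definition}

We regard $\CC$ as a subcategory of $\CG$. By (1) and (2), each $W\in\CG$ lies in a functorial triangle
\begin{equation}\label{eq:sod}
Z\longrightarrow W\longrightarrow V\otimes E\longrightarrow Z[1]\qquad(Z\in\CC,\ V\in\Db(k)).
\end{equation}
We call $Z$ the \emph{$\CC$-component} of $W$.

\begin{proposition}\label{prop:tilt}
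Assume that $\CC$ has a bounded $t$-structure with heart $\CH$, and let $\dG$ be a one-point extension at $M\in\CC^{\leq0}$. Let $\sigma\colon M\to X_0$ be a morphism with $X_0\in\CH$ and $\cone\sigma\in\CC^{\leq-1}$, and put $S=\cone(\sigma u)$. Then $\CG$ has a bounded $t$-structure whose heart $\CH^\sharp$ has the following properties.
\begin{enumerate}
\item $\CH\sse\CH^\sharp$, the object $S[-1]$ is simple in $\CH^\sharp$, and $\CH\cap\langle S[-1]\rangle=0$.
\item $\CH^\sharp\sse\langle\CH,E[1],S[-1]\rangle$.
\item The $\CC$-component of each object of $\CH^\sharp$ lies in $\CC^{\geq0}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first glue and then tilt. Put $L=E[1]$, and transport the standard $t$-structure of $\Db(k)$ to $\CL=\Tria L$, so that $L$ lies in the heart. Since $M\in\CC^{\leq0}$, we have $\Hom(\CL^{\leq0},\CC^{\geq0})=0$. Define
\[
\CG^{\leq0}=\CC^{\leq0}*\CL^{\leq0},\qquad \CG^{\geq1}=\CC^{\geq1}*\CL^{\geq1}.
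\]
Then $\Hom(\CG^{\leq0},\CG^{\geq1})=0$. All the triangles defining $\CC^{\geq1}*\CL^{\leq0}$ split, and so
\[
\CG=\CC^{\leq0}*\CC^{\geq1}*\CL^{\leq0}*\CL^{\geq1}\sse\CG^{\leq0}*\CG^{\geq1}.
\]
Thus we have a bounded $t$-structure. An object $W$ of its heart $\CH^\flat$ is an extension $0\to Z\to W\to v(W)\otimes L\to0$, where $Z\in\CH$ and $v(W)$ is a finite-dimensional vector space. The functor $v$ is exact on $\CH^\flat$, and its kernel is $\CH$.

The triangle $X_0\to S\to L$ shows that $S\in\CH^\flat$ and $v(S)=k$. By Definition~\ref{def:onepoint}(3),
\begin{equation}\label{eq:S}
\dG(S,Z)\simeq\dC(\cone\sigma,Z)\qquad(Z\in\dC).
\end{equation}
Hence $\Hom(S,\CH)=0$. It follows that $\Hom(S,S)$ embeds in $\Hom(S,L)=k$, so $\Hom(S,S)=k$. It also follows that every nonzero quotient $T$ of $S$ has $v(T)=k$, and that every proper subobject of $S$ lies in $\CH$.

Let $\CT\sse\CH^\flat$ be the extension closure of the quotients of $S$. It is closed under quotients. Put $\CF=\{W\in\CH^\flat\mid\Hom(S,W)=0\}$, so that $\Hom(\CT,\CF)=0$ and $\CH\sse\CF$. Given $W\in\CH^\flat$, choose a subobject $T\in\CT$ with $\dim v(T)$ maximal. Then $W/T\in\CF$, because the image of a nonzero morphism $S\to W/T$ would enlarge $v(T)$. So $(\CT,\CF)$ is a torsion pair. Tilting \cite{HRS96} gives a bounded $t$-structure with heart
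\[
\CH^\sharp=\CF*\CT[-1],
\]
which contains $\CH$ and $S[-1]$.

\begin{claim}\label{claim:simple}
Any nonzero morphism $g\colon T\to S$ with $T\in\CT$ is epic in $\CH^\flat$, and $\Ker g\in\CT$.
\end{claim}
\begin{proof}
Since $\Hom(\CT,\CH)=0$, the image of $g$ is not a proper subobject of $S$. For the kernel, we use induction on the length of a filtration of $T$ by quotients of $S$. Let $T_1\sse T$ be its first term. If $g|_{T_1}\neq0$, then $S\to T_1\to S$ is invertible, so $g$ splits and $\Ker g$ is a quotient of $T$. If $g|_{T_1}=0$, then $\Ker g$ is an extension of the kernel of $T/T_1\to S$ by $T_1$.
\end{proof}

Let $0\to W'\to S[-1]\to W''\to0$ be exact in $\CH^\sharp$ with $W'\neq0$. The long exact sequence of $\CH^\flat$-cohomology shows that $W'=T[-1]$ with $T\in\CT$, and that the nonzero morphism $T\to S$ has kernel $H^0(W'')\in\CF$. By Claim~\ref{claim:simple}, this morphism is invertible. So $S[-1]$ is simple. Since $\CH\sse\CF$ and $\langle S[-1]\rangle\sse\CT[-1]$, we obtain (1).

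For a subobject $W\sse S$ in $\CH^\flat$, we have $(S/W)[-1]\in S[-1]*W$. Hence $\CH^\sharp\sse\langle\CH^\flat,S[-1]\rangle$, which gives (2). Finally, (3) holds because $\CH^\sharp\sse\CG^{\geq0}$ for the glued $t$-structure.
\end{proof}

\subsection{Two kinds of cells}\label{subsec:cells}

\begin{definition}\label{def:cell}
Let $X,Y\in\dC$. We define the result $j\colon\dC\to\dC'$ of \emph{attaching a cell from $X$ to $Y$} in two situations.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item Let $n\geq0$ and let $\xi\in\dC(X,Y)^{n+1}$ be a cocycle. Adjoin to $\dC$ a new object $E$ and free generators $a\colon E\to X$ of degree $0$ and $y\colon E\to Y$ of degree $n$, with $da=0$ and $dy=\xi a$. Put
\[
\dG=\pretr\dC\langle E,a,y\rangle,\qquad S=\cone a,\qquad \dC'=\dG/S.
\]
\item Let $f\in\dC(X,Y)^0$ be a cocycle. Adjoin a new object $P$, closed free generators $a\colon X\to P$ and $b\colon P\to Y$ of degree $0$, and a free generator $h\colon X\to Y$ of degree $-1$ with $dh=ba-f$. Put
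\[
\dC'=\dG=\pretr\dC\langle P,a,b,h\rangle,\qquad E=\cone a.
\]
\end{enumerate}
To treat both types together, we put $P=0$ in type (I).
\end{definition}

A dg functor sends a cell to a cell, and it extends to the categories $\dG$ and $\dC'$.

\begin{lemma}\label{lem:cell}
In both cases $\dG$ is a one-point extension of $\dC$. More precisely:
\begin{enumerate}
\item In type {\rm (I)}, $M$ is given by a triangle $Y[n]\to M\xto{\sigma}X\xto{\xi}Y[n+1]$, and $\sigma u=a$.
\item In type {\rm (II)}, $M=\cone f$. For $Z\in\dC$, the maps $a_*\colon\dC(Z,X)\to\dG(Z,P)$ and $b^*\colon\dC(Y,Z)\to\dG(P,Z)$ are quasi-isomorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The pair $(a,y)$ is a closed morphism $u$ from $E$ to the twisted complex $M=X\oplus Y[n]$ defined by $\xi$. There are no nonzero morphisms from $\dC$ to $E$, the endomorphisms of $E$ are the scalars, and $\dG(E,Z)=\dC(X,Z)a\oplus\dC(Y,Z)y=\dG(M,Z)$.

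(2) The full subcategory on the old objects is freely generated over $\dC$ by $ba-f$ and $h$, and $dh=ba-f$. So it is quasi-equivalent to $\dC$. Every path from an old object to $P$ ends with $a$, and every path from $P$ to an old object starts with $b$. This proves the assertions on $a_*$ and $b^*$, and shows that $\dG(P,P)=k\oplus a\,\dG(P,X)$. Hence $\dG(Z,E)\simeq0$ and $\dG(E,E)\simeq\dG(P,E)\simeq k$. The morphism $u\colon\cone a\to\cone f$ given by $\id_X$, $b$ and $h$ satisfies Definition~\ref{def:onepoint}(3), because $b^*$ is a quasi-isomorphism.
\end{proof}

The next lemma explains type (I): it freely adjoins a morphism $x\colon X\to Y$ with $dx=\xi$.

\begin{lemma}\label{lem:free}
Assume that $\dC$ is semi-free. In type {\rm (I)}, $\dC'$ is isomorphic in $\Hqe$, under $\dC$, to $\pretr\dC\langle x\rangle$, where $x\colon X\to Y$ is a free generator of degree $n$ with $dx=\xi$. Consequently, for both types, $(\dC')^{\mathrm{op}}$ is obtained from $\dC^{\mathrm{op}}$ by attaching a cell of the same type from $Y$ to $X$.
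\end{lemma}
\begin{proof}
Let $I\to\dC\langle E,a,y\rangle$ classify $a$. It is a cofibration, since the target is obtained from $I$ by adjoining the remaining objects, the generators of $\dC$, and $y$. As $I$ and $k$ are cofibrant, its pushout along $I\to k$ is a homotopy pushout. This pushout identifies $E$ with $X$ and $a$ with $\id_X$, so it is $\dC\langle x\rangle$. By \S\ref{subsec:quotient}, both $\pretr\dC\langle x\rangle$ and $\dG/S$ are therefore universal among the morphisms from $\dC\langle E,a,y\rangle$ to pretriangulated dg categories which invert $a$. The last assertion follows, since the presentations $\dC\langle x\rangle$ and $\dC\langle P,a,b,h\rangle$ are self-dual.
\end{proof}

\begin{proposition}\label{prop:cell}
Assume that $\CC$ has a bounded $t$-structure with heart $\CH$, and attach a cell from $X\in\CH$ to $Y\in\CH$. Then $\CC'$ has a bounded $t$-structure with the following properties.
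\begin{enumerate}
\item $j$ is $t$-exact and sends nonzero objects to nonzero objects.
\item The heart $\CH'$ contains $P$, and $\CH'\sse\langle j\CH,P,P[1],jX[1],jX[2]\rangle$.
\item $\CC'^{\leq0}=\langle j\CC^{\leq0},P[\geq0]\rangle$.
\end{enumerate}
Every object of $\CH'$ is the image of an object of the heart $\CH^\sharp\sse\CG$ of Proposition~\ref{prop:tilt}.
\end{proposition}
\begin{proof}
In type (I), we have $M\in\CC^{\leq0}$ and $\cone\sigma=Y[n+1]\in\CC^{\leq-1}$. So Proposition~\ref{prop:tilt} applies with $X_0=X$. As $S[-1]$ is simple, $\langle S[-1]\rangle$ is a Serre subcategory of $\CH^\sharp$, and $\Tria S$ consists of the objects with cohomologies in it. Lemma~\ref{lem:Serre} gives a $t$-structure on $\CC'$ for which $\CG\to\CC'$ is $t$-exact. This implies the last assertion, and (1) follows from Proposition~\ref{prop:tilt}(1). In $\CC'$ we have $S=0$ and $E\cong jX$, so (2) follows from Proposition~\ref{prop:tilt}(2).

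In type (II), we apply Proposition~\ref{prop:tilt} with $M=\cone f$ and $X_0=0$, and take $\CH'=\CH^\sharp$. Then $S[-1]=E$ lies in the heart. The triangle $X\to P\to E$ shows that $P\in\CH'$ and $E\in P*X[1]$. This gives (1) and (2).

In both cases, (3) follows from (1), (2) and $\CC'^{\leq0}=\langle\CH'[\geq0]\rangle$.
\end{proof}

\section{Attaching cells to a relative exact structure}\label{sec:retraction}

We now attach the same cell to a relative and to the absolute derived category. The relative side gives an exact category $\CQ$ in \S\ref{subsec:core}, and the absolute side gives an abelian category $\CA'$. We compare the two sides in \S\ref{subsec:closed}, and show in \S\ref{subsec:retraction} that $\CA'$ retracts onto $\CQ$.

\begin{setup}\label{setup}
Let $\BF$ be an exact structure on an abelian category $\CA$. Let $\dC$ be a semi-free resolution of the bounded dg derived category of $(\CA,\BF)$, and let $\ovl{\dC}$ be the bounded dg derived category of the abelian category $\CA$. Denote the canonical dg functor by $\pi\colon\dC\to\ovl{\dC}$. We attach to $\dC$ a cell from $X\in\CA$ to $Y\in\CA$, and we attach its image to $\ovl{\dC}$. This gives dg functors
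\[
\pi\colon\dG\to\ovl{\dG}\qquad\text{and}\qquad\pi\colon\dC'\to\ovl{\dC}{}'
\]
extending $\pi$. We put $\CA^+=j\CA\cup\{P\}\sse\CC'$.

Proposition~\ref{prop:cell}, applied to the standard $t$-structure of $\ovl{\CC}=\Db(\CA)$, gives a bounded $t$-structure on $\ovl{\CC}{}'$. We denote its heart by $\CA'$, and the heart in $\ovl{\CG}$ by $\ovl{\CH}{}^\sharp$. Then $\pi\CA^+\sse\CA'$, and $\iota=\pi j\colon\CA\to\CA'$ is an exact functor of abelian categories.
\end{setup}

\subsection{The intersection of two hearts}\label{subsec:core}

\begin{lemma}\label{lem:core}
The category $\CC'$ has two bounded $t$-structures, with hearts $\CH_1'$ and $\CH_2'$, for which the following hold.
\begin{enumerate}
\item $\CC_1'^{\leq0}=\langle\CA^+[\geq0]\rangle$ and $\CC_2'^{\geq0}=\langle\CA^+[\leq0]\rangle$.
\item $\CC_1'^{\leq0}\sse\CC_2'^{\leq0}\sse\CC_1'^{\leq2}$.
\item The subcategory $\CQ=\CC_1'^{\leq0}\cap\CC_2'^{\geq0}$ equals $\CH_1'\cap\CH_2'$ and contains $\CA^+$.
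\item The cohomology functor $H^0_2$ of the second $t$-structure restricts to a right exact functor $\lambda\colon\CH_1'\to\CH_2'$. It takes values in $\CQ$ and is the identity on $\CQ$.
\end{enumerate}
Moreover, $j$ restricts to an exact functor $\CH_1\to\CH_1'$ which annihilates no nonzero object.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:cell} to the first $t$-structure of Proposition~\ref{prop:two}. By Lemma~\ref{lem:free}, we may also apply its dual to the second one. We obtain two $t$-structures for which $j$ is $t$-exact and whose hearts contain $\CA^+$. They satisfy (1) and the last assertion.

Since $\CA^+\sse\CH_2'$, we have $\CC_1'^{\leq0}\sse\CC_2'^{\leq0}$. Equivalently $\CC_2'^{\geq0}\sse\CC_1'^{\geq0}$, and (3) follows. The objects $P,P[1],jX[1],jX[2]$ lie in $\CC_2'^{\geq-2}$, and so does $j\CH_1$ by Proposition~\ref{prop:two}. Proposition~\ref{prop:cell}(2) therefore gives $\CC_1'^{\geq0}\sse\CC_2'^{\geq-2}$. Taking left orthogonals proves the remaining inclusion in (2).

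The functor $\lambda$ is right exact because $\CH_1'\sse\CC_2'^{\leq0}$. For $U\in\CH_1'$ there is a triangle
\[
U\longrightarrow\lambda U\longrightarrow(\tau_2^{\leq-1}U)[1].
\]
Its third term lies in $\CC_2'^{\leq-2}\sse\CC_1'^{\leq0}$. Hence $\lambda U\in\CQ$.
\end{proof}

We equip $\CQ$ with the exact structure given by the triangles with terms in $\CQ$. These are the short exact sequences of $\CH_1'$, or equally of $\CH_2'$, with terms in $\CQ$. By Lemma~\ref{lem:core}(1),
\begin{equation}\label{eq:pi}
\pi\CC_1'^{\leq0}\sse\ovl{\CC}{}'^{\leq0}\qquad\text{and}\qquad\pi\CC_2'^{\geq0}\sse\ovl{\CC}{}'^{\geq0}.
\end{equation}
So $\pi$ restricts to a functor $\CQ\to\CA'$ which sends conflations to short exact sequences. In general $\pi$ is not $t$-exact for either $t$-structure. The next subsection provides a substitute.

\subsection{Closed objects}\label{subsec:closed}

We call a morphism of complexes of vector spaces \emph{tight} if it is bijective on $H^i$ for $i\leq0$ and injective on $H^1$. Equivalently, its cone has cohomology only in degrees $\geq1$. Tight morphisms are stable under $[-1]$, extensions and filtered colimits. By the K\"unneth formula, a tensor product of tight morphisms with coconnective targets is tight.

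For $U,Z\in\CA$, the morphism
\begin{equation}\label{eq:tight}
\dC(U,Z)\longrightarrow\ovl{\dC}(\pi U,\pi Z)
\end{equation}
is tight, since on $H^1$ it is the inclusion $\BF(U,Z)\sse\Ext^1_\CA(U,Z)$. Taking shifts and extensions, we see that \eqref{eq:tight} is tight for all $U\in\CC_1^{\leq0}$ and $Z\in\CC_2^{\geq0}$. For such objects its target is coconnective.

\begin{definition}
An object $W\in\CC'$ is \emph{closed} if $\dC'(U,W)\to\ovl{\dC}{}'(\pi U,\pi W)$ is tight for every $U\in\CC_1'^{\leq0}$.
\end{definition}

\begin{proposition}\label{prop:closed}
The following hold.
\begin{enumerate}
\item Every object of $\CQ$ is closed.
\item Every object of $\CA'$ is isomorphic to $\pi W$ for a closed object $W$.
\end{enumerate}
\end{proposition}
\begin{proof}
Both assertions follow from the next claim.

\begin{claim}\label{claim:closed}
Let $W\in\CG$. Assume that its $\CC$-component $Z$ lies in $\CC_2^{\geq0}$ and that $\pi W\in\ovl{\CH}{}^\sharp$. Then the image of $W$ in $\CC'$ is closed.
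\end{claim}
\begin{proof}
We use the triangle \eqref{eq:sod}. For $U\in\CA$ we have $\dG(U,W)\simeq\dC(U,Z)$, so $\pi$ is tight on $\dG(U,W)$.

In type (II), $\CC_1'^{\leq0}$ is the extension closure of $\CA[\geq0]$ and $E[\geq0]$. So it remains to consider $U=E$. There is a triangle $\dC(M,Z)\to\dG(E,W)\to V$. The functor $\pi$ is tight on the first term, since $M\in\CC_1^{\leq0}$, and it is a quasi-isomorphism on the third. Hence it is tight on $\dG(E,W)$.

In type (I), it suffices to consider $U\in\CA$. We use the filtration \eqref{eq:bar} for $\dG/S$ and for $\ovl{\dG}/\pi S$. It is enough to show that, on each of the three kinds of tensor factors, $\pi$ is tight with coconnective target.

First, $\dG(U,S)\simeq\dC(U,X)$, so this factor is covered by \eqref{eq:tight}.

Next, the triangle $\dG(S,X)\to\dG(S,S)\to\dG(S,E[1])\simeq k$ is split by $\id_S$. Together with \eqref{eq:S}, this gives $\Gamma[1]\simeq\dC(Y[n],X)$, which is also covered by \eqref{eq:tight}.

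Finally, \eqref{eq:sod} and \eqref{eq:S} give a triangle
\[
\dC(Y[n],Z)\longrightarrow\dG(S,W)[1]\longrightarrow\dG(E,V\otimes E).
\]
The functor $\pi$ is tight on the first term and a quasi-isomorphism on the third, so it is tight on $\dG(S,W)[1]$. The target is $\ovl{\dG}(\pi S[-1],\pi W)$. It is coconnective because both objects lie in the heart $\ovl{\CH}{}^\sharp$.
\end{proof}

(1) Claim~\ref{claim:closed} applies to the objects of $\CA$. In type (II) it also applies to $P$, whose $\CC$-component is $X$. Closed objects are stable under $[-1]$ and extensions. Hence all the objects of $\CC_2'^{\geq0}=\langle\CA^+[\leq0]\rangle$ are closed.

(2) By Proposition~\ref{prop:cell}, a given object of $\CA'$ is the image of some $\ovl{W}\in\ovl{\CH}{}^\sharp$. By Proposition~\ref{prop:tilt}(3), $\ovl W$ is the cocone of a morphism $\varphi\colon V\otimes\pi E\to\ovl{Z}[1]$, where $\ovl Z\in\Db(\CA)$ has no negative cohomology. By Definition~\ref{def:onepoint}(3), $\varphi$ amounts to finitely many morphisms $\pi M[i]\to\ovl Z$ in $\Db(\CA)$.

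Represent $M$ by a bounded complex over $\CA$. We write these morphisms as left fractions with a common denominator, and then apply the truncation $\tau^{\geq0}$ to the common target. In this way they are represented by chain maps $M[i]\to Z$, where $Z$ is a bounded complex concentrated in degrees $\geq0$ and $\pi Z\cong\ovl Z$. These chain maps define a morphism $V\otimes E\to Z[1]$ in $\CG$ which lifts $\varphi$. Its cocone $W$ satisfies $\pi W\cong\ovl W$ and has $\CC$-component $Z\in\CC_2^{\geq0}$. So Claim~\ref{claim:closed} applies.
\end{proof}

\subsection{The retraction}\label{subsec:retraction}

\begin{theorem}\label{thm:retraction}
In Setup~\ref{setup}, there are an exact structure $\BF'$ on the abelian category $\CA'$ and exact functors of exact categories
\[
\CQ\xto{\ \pi\ }(\CA',\BF')\xto{\ r\ }\CQ
\]
with $r\pi\cong\id_\CQ$. Moreover, the following hold.
\begin{enumerate}
\item For $Z_1,Z_2\in\CQ$, the map $\pi\colon\Hom_{\CC'}(Z_2,Z_1[1])\to\BF'(\pi Z_2,\pi Z_1)$ is surjective.
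\item A short exact sequence $\delta$ of $\CA$ belongs to $\BF$ if and only if $\iota\delta$ belongs to $\BF'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $A\in\CA'$, and write $A\cong\pi W$ with $W$ closed. For $U\in\CC_1'^{\leq0}$ we have $\Hom(U,W)\cong\Hom(\pi U,A)$. Hence $\tau_1^{\leq0}W$ represents the functor $\Hom(\pi-,A)$ on $\CC_1'^{\leq0}$. By \eqref{eq:pi} this functor vanishes on $\CC_1'^{\leq-1}$, so $\tau_1^{\leq0}W\in\CH_1'$. We thus obtain a functor $\rho\colon\CA'\to\CH_1'$ with
\[
\Hom(U,\rho A)\cong\Hom(\pi U,A)\qquad(U\in\CH_1',\ A\in\CA').
\]
It is right adjoint to $H^0\pi\colon\CH_1'\to\CA'$, and therefore left exact. By Proposition~\ref{prop:closed}(1), the unit $Z\to\rho\pi Z$ is invertible for $Z\in\CQ$. Put $r=\lambda\rho$. By Lemma~\ref{lem:core}(4), $r$ takes values in $\CQ$ and $r\pi\cong\id_\CQ$.

By Lemma~\ref{lem:relative}, the short exact sequences of $\CA'$ which remain exact under $\rho$ form an exact structure. The functor $\lambda\rho\colon\CA'\to\CH_2'$ is right exact on these sequences. By Lemma~\ref{lem:relative} again, those which also remain exact under $\lambda\rho$ form an exact structure $\BF'$. Then $r$ is exact by definition. The functor $\pi$ is exact, since $\rho\pi$ and $\lambda\rho\pi$ are isomorphic to the identity on $\CQ$.

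(1) Let $\delta\in\BF'(\pi Z_2,\pi Z_1)$. Then $\rho\delta$ is a short exact sequence in $\CH_1'$ with end terms $Z_1$ and $Z_2$, so it is a conflation in $\CQ$. The counit $\pi\rho\delta\to\delta$ is invertible on the end terms. Hence $\delta=\pi(\rho\delta)$ as an extension.

(2) If $\delta\in\BF$, then $j\delta$ is a conflation in $\CQ$, and so $\iota\delta\in\BF'$. Conversely, suppose that $\iota\delta\in\BF'$. Then $j\delta\cong\rho\iota\delta$ is exact in $\CH_1'$. By the last assertion of Lemma~\ref{lem:core}, $\delta$ is exact in $\CH_1$. So it extends to a triangle in $\Db(\CA,\BF)$, which means that $\delta\in\BF$.
\end{proof}

\begin{example}
Let $\CA$ be the category of finite-dimensional vector spaces. Attach a cell of type (I) with $X=Y=k$, $n=0$ and $\xi=0$. Then $\CA'=\mathsf{mod}\,k[x]$ and $\CQ=\proj k[x]$, and $r$ is the quotient by the torsion submodule. The new cokernels $k[x]/(g)$, for $g\neq0$, are all sent to zero.
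\end{example}

\section{Abelian models of algebraic extriangulated categories}\label{sec:main}

We iterate Theorem~\ref{thm:retraction}. Exact categories are treated in \S\ref{subsec:exact}, and the general case is deduced in \S\ref{subsec:general}.

\subsection{Exact categories}\label{subsec:exact}

In this subsection we fix a small WIC exact category $\CE$.

\begin{theorem}\label{thm:exact}
There are an abelian category $\CA$, an exact structure $\BF$ on $\CA$ and an exact functor $\Phi\colon(\CA,\BF)\to\CE$ such that, with $\CN=\Ker\Phi$, the following hold.
\begin{enumerate}
\item $\Phi$ induces an equivalence $\CA/[\CN]\to\CE$.
\item $\Phi\colon\BF(X,Y)\to\Ext^1_\CE(\Phi X,\Phi Y)$ is bijective for all $X,Y\in\CA$.
\item $\BF=\BF_\CN=\BF^\CN$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{def:model}
A \emph{partial model} is a triple $(\CA,\BF,\Phi)$, where $\CA$ is a small abelian category, $\BF$ is an exact structure on it, and $\Phi\colon(\CA,\BF)\to\CE$ is an exact functor. An \emph{enlargement} $(\CA,\BF,\Phi)\to(\CA',\BF',\Phi')$ is an exact functor $\iota\colon\CA\to\CA'$ of abelian categories with two properties: $\Phi'\iota=\Phi$, and a short exact sequence $\delta$ belongs to $\BF$ if and only if $\iota\delta$ belongs to $\BF'$.
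\end{definition}

It suffices to give an isomorphism $\Phi'\iota\cong\Phi$. Indeed, we can replace $\CA'$ by an equivalent category so that $\iota$ is injective on objects, and then adjust $\Phi'$ along the isomorphism.

\begin{proposition}\label{prop:tasks}
Let $(\CA,\BF,\Phi)$ be a partial model and $X,Y\in\CA$. Each of the following problems has a solution in some enlargement $(\CA',\BF',\Phi')$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item Given $\varphi\colon\Phi X\to\Phi Y$, find $x\colon\iota X\to\iota Y$ with $\Phi'x=\varphi$.
\item Given $\varphi\in\Ext^1_\CE(\Phi X,\Phi Y)$, find $x\in\BF'(\iota X,\iota Y)$ with $\Phi'x=\varphi$.
\item Given $\xi\in\BF(X,Y)$ with $\Phi\xi=0$, make $\iota\xi$ vanish.
\item Given $f\colon X\to Y$ with $\Phi f=0$, factor $\iota f$ through an object of $\Ker\Phi'$.
\item Given $\delta\in\Ext^1_\CA(Y,X)$ which is not in $\BF$, find $N\in\Ker\Phi'$ and morphisms $a\colon\iota X\to N$ and $b\colon N\to\iota Y$ such that neither $a_*\iota\delta$ nor $b^*\iota\delta$ belongs to $\BF'$.
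\end{enumerate}
A solution remains a solution in every further enlargement.
\end{proposition}
\begin{proof}
Take $\dC$ as in Setup~\ref{setup}, and let $\dD$ be the bounded dg derived category of $\CE$. The exact functor $\Phi$ induces a dg functor $F\colon\dC\to\dD$. For each problem we choose a cell from $X$ to $Y$ and extend $F$ over it. In type (I) we use the presentation $\dC\langle x\rangle$ of Lemma~\ref{lem:free}.
\begin{itemize}
\item For (P1) and (P2), take type (I) with $\xi=0$, and with $n=0$ and $n=1$ respectively. Send $x$ to a cocycle representing $\varphi$.
\item For (P3), take type (I) with $n=0$ and a cocycle representing $\xi$. Its image under $F$ is a coboundary, and we send $x$ to a cochain which bounds it.
\item For (P4), take type (II) with a cocycle representing $f$. For (P5), take type (II) with $f=0$. In both cases send $P$, $a$ and $b$ to zero, and send $h$ to a cochain with differential $-Ff$.
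\end{itemize}
We obtain a triangle functor $F'\colon\CC'\to\Db(\CE)$ with $F'j\cong F$ and $F'\CA^+\sse\CE$. By Lemma~\ref{lem:core}(1) and Lemma~\ref{lem:heart}(2),
\[
F'\CQ\sse\CD^{\leq0}(\CE)\cap\CD^{\geq0}(\CE)=\CE.
\]
So $F'$ restricts to an exact functor $\CQ\to\CE$. With the notation of Theorem~\ref{thm:retraction}, put $\Phi'=F'r$. Then $\Phi'\pi\cong F'$ on $\CQ$, and in particular $\Phi'\iota\cong\Phi$. By Theorem~\ref{thm:retraction}(2), $(\CA',\BF',\Phi')$ is an enlargement.

By the choice of the cell, each of (P1)--(P4) is solved in $\CQ$ with respect to $F'$. Applying the exact functor $\pi$ gives a solution in $\CA'$.

For (P5), take $N=\pi P$ and the images of $a$ and $b$. Suppose that $a_*\iota\delta\in\BF'$. By Theorem~\ref{thm:retraction}(1), it is the image of a class in $\Hom_{\CC'}(Y,P[1])$. By Lemma~\ref{lem:cell}(2), this class is $a_*\eta$ for some $\eta\in\BF(Y,X)$. The same lemma, applied to $\ovl{\dC}$, shows that $a_*\iota$ is injective on $\Ext^1_\CA(Y,X)$. Hence $\delta=\eta\in\BF$, a contradiction. The argument for $b^*\iota\delta$ is the same, with $b^*$ in place of $a_*$.

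The last assertion is clear for (P1)--(P4). For (P5) it holds because enlargements reflect conflations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We first note that a well-ordered chain of enlargements has a colimit. A filtered colimit of abelian categories along exact functors is abelian, and its $\Ext^1$-groups are the colimits of those of the terms. The sequences isomorphic to images of conflations form an exact structure, because each axiom involves only finitely many objects and morphisms. The functors to $\CE$ combine to an exact functor. Since each step reflects conflations, the colimit is an enlargement of every term.

Let $\CA_0$ be the semisimple category which has one simple object $k_Z$, with endomorphism ring $k$, for each $Z\in\CE$. Put $\Phi_0(k_Z)=Z$. This is a partial model with $\Phi_0$ essentially surjective.

Suppose that the partial model $\CA_m$ is constructed. Its problems (P1)--(P5) form a set, which we well-order. We solve their images one after another by Proposition~\ref{prop:tasks}, taking colimits at limit stages. This gives an enlargement $\CA_{m+1}$ in which all the problems of $\CA_m$ are solved. Let $(\CA,\BF,\Phi)$ be the colimit of $\CA_0\to\CA_1\to\cdots$. Every problem of $\CA$ comes from some $\CA_m$, so it has a solution in $\CA$ itself.

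The functor $\Phi$ is essentially surjective. It is full by (P1), and its kernel ideal is $[\CN]$ by (P4). This proves (1). Assertion (2) follows from (P2) and (P3).

By (2), the objects of $\CN$ are $\BF$-projective and $\BF$-injective, so $\BF\sse\BF_\CN\cap\BF^\CN$. Conversely, let $\delta\notin\BF$. By (P5), there are a morphism $a$ to an object of $\CN$ and a morphism $b$ from an object of $\CN$ with $a_*\delta\neq0$ and $b^*\delta\neq0$. Thus $\delta$ belongs to neither $\BF^\CN$ nor $\BF_\CN$. This proves (3).
\end{proof}

\subsection{The main theorem}\label{subsec:general}

\begin{theorem}\label{thm:main}
An extriangulated category $\CB$ is algebraic and {\rm WIC} if and only if it is exact equivalent to $\CA/[\CN]$ with its canonical structure, for an abelian category $\CA$ and an additive subcategory $\CN$. In this case we can choose $\CN$ closed under direct summands and with $\BF_\CN=\BF^\CN$.
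\end{theorem}
\begin{proof}
The `if' part follows from Corollary~\ref{cor:WIC}. Conversely, by the same corollary we can write $\CB=\CE/[\CP]$ with $\CE$ a small WIC exact category. We may assume that $\CP$ is closed under direct summands. Take $(\CA,\BF,\Phi)$ as in Theorem~\ref{thm:exact}, and put $\CN=\Phi^{-1}(\CP)\supseteq\Ker\Phi$.

By Theorem~\ref{thm:exact}(2), the objects of $\CN$ are $\BF$-projective and $\BF$-injective. Together with Theorem~\ref{thm:exact}(3), this gives $\BF\sse\BF_\CN\sse\BF_{\Ker\Phi}=\BF$. In the same way, $\BF^\CN=\BF$. So the canonical structure on $\CA/[\CN]$ is the one induced by $\BF$.

By Theorem~\ref{thm:exact}(1), the functor $\Phi$ induces an equivalence $\CA/[\CN]\to\CE/[\CP]$. It is exact, and it is bijective on extension groups by Theorem~\ref{thm:exact}(2). Hence it is an exact equivalence.
\end{proof}

\begin{corollary}\label{cor:subquotient}
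A {\rm WIC} extriangulated category is algebraic if and only if it is exact equivalent to an extriangulated subquotient of $(\CA,\BF)$, where $\CA$ is an abelian category and $\BF$ is an exact structure on $\CA$.
\end{corollary}
\begin{proof}
The subquotient by a summand-closed subcategory of projective-injective objects is the ideal quotient \cite[\S\S3.2--3.3]{MO25}. So the `only if' part follows from Theorem~\ref{thm:main}. Conversely, a subquotient of a WIC algebraic extriangulated category is algebraic \cite[\S3.4]{MO25}.
\end{proof}

Applying Theorem~\ref{thm:main} to the split structure gives a statement about additive categories alone.

\begin{corollary}\label{cor:additive}
An additive category over a field is an ideal quotient of an abelian category if and only if it is {\rm WIC}. In particular, for every $k$-algebra $R$, there are an abelian category $\CA$ and an additive subcategory $\CN$ with $\CA/[\CN]\simeq\proj R$.
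\end{corollary}

\section{Obstructions to stronger statements}\label{sec:limits}

We prove Theorem~\ref{mainthm:C}. The categories $\proj R$ below are WIC, and they are algebraic with respect to the split structure. Over each of the rings $R$ that we use, projective modules are free.

We repeatedly use the following observation. Let $X\xto{f}Y\xto{g}Z$ be morphisms in $\CA$ whose composite factors as $X\xto{s}N\xto{t}Z$ with $N\in\CN$. Then
\begin{equation}\label{eq:lift}
X\xto{(f,\,s)}Y\oplus N\xto{(g,\,-t)}Z
\end{equation}
has zero composite in $\CA$, and it is isomorphic to the given sequence in $\CA/[\CN]$.

\subsection{The base ring}\label{subsec:Z}

\begin{proposition}\label{prop:Z}
Let $R=\BZ[\ve]/(\ve^2)$. If $\CA$ is an additive category with kernels, then no ideal quotient $\CA/[\CN]$ is equivalent to $\proj R$.
\end{proposition}
\begin{proof}
Suppose otherwise, and let $\Phi\colon\CA\to\proj R$ be the quotient functor. By \eqref{eq:lift}, there are morphisms $X\xto{f}Y\xto{g}X$ with $gf=0$, $\Phi X=\Phi Y=R$ and $\Phi f=\Phi g=\ve$. Let $\kappa\colon K\to Y\oplus X$ be the kernel of $(g,2)\colon Y\oplus X\to X$. Define $u\colon X\to K$ and $w\colon Y\to K$ by $\kappa u=(f,0)$ and $\kappa w=(2,-g)$. Since $\kappa$ is monic, we have $2u=wf$.

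Regard $\Phi u$ and $\Phi w$ as elements of the free module $\Phi K$. Then $2\Phi u=\ve\Phi w$, so $2\ve\Phi u=0$ and hence $\ve\Phi u=0$. Therefore $\Phi u=\ve t$ for some $t\in\Phi K$. Write $(\Phi\kappa)(t)=(p,q)\in R^2$. The equality $\kappa u=(f,0)$ gives $\ve p=\ve$, and $(g,2)\kappa=0$ gives $\ve p+2q=0$. Thus $\ve\in2R$, which is false.
\end{proof}

\subsection{Extension-closed subcategories}

Let $\CN$ be an extension-closed, summand-closed subcategory of an abelian category $\CA$. The subquotient of $\CA$ by $\CN$ is the localization of $\CA/[\CN]$ at a multiplicative system whose members are monic and epic in $\CA/[\CN]$, see \cite[\S3.3 and the verification of (MR2) in \S3.2]{MO25}. The next proposition therefore shows that the substructure in Theorem~\ref{mainthm:B} cannot be omitted.

\begin{proposition}\label{prop:ext}
Let $R=k[x_1,x_2,\dots]/(x_ix_j\ (i\neq j),\ x_i^3)$. Let $\CN$ be an extension-closed additive subcategory of an abelian category $\CA$. Then neither $\CA/[\CN]$ nor its localization at a multiplicative system of morphisms which are monic and epic is equivalent to $\proj R$.
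\end{proposition}
\begin{proof}
Suppose otherwise, and let $\Phi\colon\CA\to\proj R$ be the resulting functor. Then $\Phi f=0$ if and only if $f$ factors through an object of $\CN$. By the calculus of fractions, any morphism with target $\Phi Y$ comes from a morphism with target $Y$, up to an isomorphism of its source. The dual statement also holds.

By \eqref{eq:lift}, there are therefore morphisms $X\xto{f}Y\xto{g}Z$ with $gf=0$ and $\Phi Y=R$, whose images are $x_1$ and $x_2$ up to isomorphisms of the end terms. Let $0\to K\xto{i}Y\xto{p}J\to0$ be exact, where $J$ is the image of $g$. Then $x_2\circ\Phi i=0$ and $\Phi p\circ x_1=0$. So the matrices $\Phi i$ and $\Phi p$ have entries in the maximal ideal of the local ring $R$. They involve only finitely many variables, and hence
\[
x_m\circ\Phi i=0\qquad\text{and}\qquad\Phi p\circ x_m=0
\]
for large $m$. Choose $a\colon X'\to Y$ and $b\colon Y\to Z'$ which both represent $x_m$ as above. Then $bi$ factors through some $K\to N_1$, and $pa$ factors through some $N_2\to J$, with $N_1,N_2\in\CN$.

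The morphism $a$ lifts to the pullback $Y'=Y\times_JN_2$. The composite $Y'\to Y\xto{b}Z'$ extends to the pushout $Y'\sqcup_KN_1$. This pushout is an extension of $N_2$ by $N_1$, so it lies in $\CN$. Thus $\Phi(ba)=0$, which contradicts $x_m^2\neq0$.
\end{proof}

\subsection{The dg enhancement}

In Theorem~\ref{thm:main}, the dg quotient $\CA/\CN$ is an exact dg enhancement of $\CB$ by \cite[Thm.~3.23]{Che24b}. In general it differs from a given one.

\begin{proposition}\label{prop:dg}
Let $R=k[\ve]/(\ve^2)$. If $\CA$ is an additive category with kernels and $\CA/[\CN]\simeq\proj R$, then some Hom complex of the dg quotient $\CA/\CN$ has nonzero cohomology in degree $-1$.
\end{proposition}
\begin{proof}
Suppose that all these cohomologies vanish. By the bar description of the dg quotient, this means that the composition map
\[
\CA(-,Z)\otimes_\CN\CA(X,-)\longrightarrow\CA(X,Z)
\]
is injective for all $X,Z\in\CA$. Let $\Phi\colon\CA\to\proj R$ be the quotient functor. By \eqref{eq:lift}, we can choose
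\[
W_0\xto{f}W_1\xto{g}W_2\xto{h}W_3
\]
such that $gf=0$ and $\Phi$ sends each of the three morphisms to $\ve\colon R\to R$. Write $hg=ts$ with $s\colon W_1\to N$, $t\colon N\to W_3$ and $N\in\CN$. Then $tsf=0$, and so $t\otimes sf=0$.

We apply the usual criterion for the vanishing of a tensor \cite[Prop.~I.8.8]{Ste75}. It gives $N',N''\in\CN$ and morphisms $a\colon W_0\to N'$, $b\colon N'\to N$, $c\colon N'\to N''$ and $t'\colon N''\to W_3$ with
\[
ba=sf,\qquad ca=0,\qquad tb+t'c=0.
\]
Hence
\[
W_0\xto{\left[\begin{smallmatrix}f\\-a\end{smallmatrix}\right]}W_1\oplus N'\xto{\left[\begin{smallmatrix}g&0\\s&b\\0&c\end{smallmatrix}\right]}W_2\oplus N\oplus N''\xto{\left[\begin{smallmatrix}h&-t&-t'\end{smallmatrix}\right]}W_3
\]
is a complex in $\CA$, and $\Phi$ still sends each of its morphisms to $\ve$. Factor the middle morphism through the kernel $K$ of the last one. Applying $\Phi$, we get a factorization $\ve=\beta\alpha$ through the free module $\Phi K$ with $\alpha\ve=0$ and $\ve\beta=0$. Then both $\alpha$ and $\beta$ are multiples of $\ve$. So $\beta\alpha=0$, a contradiction.
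\end{proof}

\begin{remark}
Propositions~\ref{prop:ext} and \ref{prop:dg} leave two classification problems, which we do not solve. The first is to describe the subquotients of abelian categories equipped with their maximal exact structure. The second is to describe the exact dg categories which are dg quotients of abelian categories.
\end{remark}

\end{document}
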